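\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\CA}{\operatorname{CA}}
\newcommand{\RT}{\operatorname{RT}}
\newcommand{\Real}{\operatorname{Real}}
\newcommand{\ACA}{\mathcal{A}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\uu}{\mathbf{u}}

\title{Accelerating and Classifying Real Time\\ on Cellular Automata in All Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study how real time recognition on cellular automata with parallel input depends on the neighborhood and on the dimension. Our main theorem moves a computation from one neighborhood to another without losing a single step. It gives the full linear acceleration theorem, from time $\RT+f$ to time $\RT+\lfloor\varepsilon f\rfloor$, for every complete neighborhood in every dimension.

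For words, the real time class of a complete neighborhood turns out to depend only on two integers. For pictures, and for neighborhoods whose convex hull is symmetric in each coordinate and has no facet parallel to an axis, we obtain an exact criterion: one real time class is included in another if and only if the face fan of the first hull refines that of the second. Finally, an extra dimension strictly increases the real time power of the Moore neighborhood on inputs of every dimension at least two. All results are unconditional. Whether an extra dimension helps on words remains open.
\end{abstract}

\section{Introduction}

Cellular automata (CA) have been used as language recognizers since the work of S.~Cole \cite{cole} and A.R.~Smith~III \cite{smith}. Their most studied complexity class is real time, in which the answer is due as soon as every letter of the input can have reached the origin.

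This deadline leaves no room for the overhead of a simulation, so real time is sensitive to the geometry of the automaton. On the line the situation is well understood. The time spent beyond real time can be divided by any constant \cite{mazoyer}, and all complete neighborhoods have the same real time power \cite{poupet}. A.~Grandjean and V.~Poupet \cite{gp15} examined whether a second dimension adds power on words (problem~26 in \cite{delorme}), working with one particular planar neighborhood, that of Moore.

Beyond the line, even the basic robustness theorems have been missing. V.~Terrier proved that the Moore and von Neumann neighborhoods have different real time classes of pictures \cite{terrier}, and Grandjean separated further planar neighborhoods \cite{g17}. M.~Delacourt and Poupet showed that a planar neighborhood simulates its convex hull up to an additive constant \cite{delacourt}. The removal of such a constant was known for special neighborhoods, such as the extended von Neumann ones, which are then all equivalent \cite{g16}. The general planar acceleration theorem of Grandjean and Poupet \cite{gp16} turns time $\RT+f$ into $(1+\varepsilon)\RT+\varepsilon f$, where $\RT$ is real time, and so gives nothing when $f=o(\RT)$. To our knowledge it was open, already in the plane, whether one step can always be saved.

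This article proves the following results for complete neighborhoods.
\begin{itemize}
\item In every dimension, time $\RT+f$ can be reduced to $\RT+\lfloor\varepsilon f\rfloor$, and real time depends only on the convex hull of the neighborhood, up to scaling (Corollary~\ref{cor:acc}).
\item On words, real time depends only on the dimension of the space and on the dimension of the face through which the input axis leaves the hull (Theorem~\ref{theo:words}). In the plane, every neighborhood is equivalent to that of Moore or to that of von Neumann.
\item On pictures, all inclusions and non-inclusions between real time classes are determined for a large family of neighborhoods (Theorem~\ref{theo:pictures}). In the plane, these classes are ordered like the finite sets of positive rationals under reverse inclusion.
\item For inputs of dimension at least two, the analog of the question of \cite{gp15} is settled: one more dimension gives more power (Theorem~\ref{theo:dimension}).
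\end{itemize}
We do not settle that question for words. We do show that 1D and 2D real time coincide if and only if 1D real time contains all of 2D linear time (Corollary~\ref{cor:question}).

Section~\ref{sec:def} fixes the definitions. Section~\ref{sec:anti} shows that a cell can always anticipate a bounded number of steps. Section~\ref{sec:comp} compresses the input toward the origin at the maximal speed in all directions at once. These two constructions are combined in Section~\ref{sec:shape} to prove the main theorem, and Section~\ref{sec:cons} derives the results listed above.

\section{Definitions}
\label{sec:def}

\subsection{Cellular Automata}

\begin{definition}[Cellular Automaton]
A CA $\ACA$ of dimension $d$ has a finite set of states $Q$, a finite \emph{neighborhood} $N\subset\ZZ^d$ containing $0$, and a local rule $\delta:Q^N\to Q$. It maps a configuration $X:\ZZ^d\to Q$ to the configuration
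\[
\ACA(X)(z)=\delta\bigl((X(z+v))_{v\in N}\bigr).
\]
One state, the \emph{blank}, is quiescent: a cell that sees only blanks stays blank.
\end{definition}

We write $N^t$ for the set of sums of $t$ elements of $N$, with $N^0=\{0\}$. These sets increase with $t$, and $\ACA^t(X)(z)$ depends only on the cells of $z+N^t$. The neighborhood is \emph{complete} if $\bigcup_tN^t=\ZZ^d$.

The unit vectors are $\uu_1,\dots,\uu_d$, the maximum norm is $|\cdot|$, and vectors are compared coordinatewise. The Moore neighborhood is $\{-1,0,1\}^d$ and the von Neumann neighborhood is $\{0,\pm\uu_1,\dots,\pm\uu_d\}$.

\subsection{Language Recognition}

For $1\le e\le d$, we identify $\RR^e$ with the span of $\uu_1,\dots,\uu_e$. A \emph{picture} of dimension $e$ and size $(n_1,\dots,n_e)$, with all $n_i\ge1$, assigns a letter to each cell $p\in\ZZ^e$ such that $0\le p_i<n_i$ for all $i$. Letters are nonblank states, and all other cells of $\ZZ^d$ start blank. Words are the pictures of dimension $1$.

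\begin{definition}[Recognition]
Let $T$ be a function of the size. A CA with a set of accepting states recognizes a language $L$ \emph{in time $T$} if, for every picture and every $t\ge T$, the origin is in an accepting state at time $t$ exactly when the picture belongs to $L$.
\end{definition}

\begin{definition}[Real and Linear Time]
For a complete neighborhood $N$, \emph{real time} $\RT_N$ is the least $t$ such that $N^t$ contains all cells of the picture. \emph{Linear time} is $O(\RT_N+1)$. We denote by $\Real_e(N)$ the class of languages of $e$-dimensional pictures recognized on $N$ in real time.
\end{definition}

As in \cite{gp15}, $\CA(n)$ and $\CA_2(n)$ are the real time classes of words for the Moore neighborhoods of dimensions $1$ and $2$, and $\CA(2n)$ and $\CA_2(2n)$ are the linear time classes. In \cite{gp15} the answer is only required at time exactly $\RT_N$. Lemma~\ref{lem:exact} below shows that this defines the same classes.

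\subsection{Tools}

\subsubsection{Sites and Layers}

A \emph{site} $(z,t)$ is a cell at a given time. We describe automata as finite products of \emph{layers}.

For any constant $J$, an automaton can \emph{gather} its input during $J$ steps. At time $t\le J$, the cell $z$ then knows the input on $z+N^t$. It stays blank if that part is blank, and otherwise it also knows $t$. Whenever states are tables, the blank stands for the table with only blank entries.

\subsubsection{Gauge and Fan}

Let $N$ be complete and let $K$ be its convex hull, a rational polytope with $0$ in its interior. The \emph{gauge} of $N$ is
\[
\|x\|=\min\{t\ge0 : x\in tK\}.
\]
It is subadditive, positively homogeneous and within constant factors of $|x|$, but it need not be symmetric.

By a \emph{face} we mean a nonempty proper face of $K$, and a \emph{facet} is a face of dimension $d-1$. The cones over the faces form the \emph{fan} of $N$, and the gauge is linear on each of them. For each face $F$ there is a linear form equal to $1$ on $F$ and smaller than $1$ on $K\setminus F$.

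\begin{lemma}
\label{lem:step}
If $m\ge d$ and $x\in\RR^d$ satisfies $\|x\|\le m+1$, then $\|x-v\|\le m$ for some $v\in N$. Consequently $\RT_N=\max_p\|p\|+O(1)$, where $p$ ranges over the cells of the picture.
\end{lemma}
\begin{proof}
By Carath\'eodory's theorem, $x=\sum_{i=0}^db_iv_i$ with $v_i\in N$, $b_i\ge0$ and $\sum b_i=m+1$. Some $b_i$ is at least $1$, and then $x-v_i\in mK$.

Repeating this at most $\lceil\|p\|\rceil$ times takes a cell $p$ into the finite set $dK\cap\ZZ^d$, which lies in a fixed power of $N$. Conversely, $p\in N^t$ implies $\|p\|\le t$.
\end{proof}

\subsubsection{Upward Closed Sets}

Dickson's lemma \cite{dickson} states that every subset of $\NN^k$ has finitely many minimal elements. Hence every increasing sequence of upward closed subsets of $\NN^k$ is eventually constant.

\begin{lemma}
\label{lem:exact}
For any CA on a complete neighborhood $N$, the set of pictures on which the origin is accepting at time exactly $\RT_N$ belongs to $\Real_e(N)$.
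\end{lemma}
\begin{proof}
A vector $m\in\NN^N$ has \emph{length} $t=\sum m_v$ and \emph{endpoint} $\sum m_vv$. Call it wasteful if $t\ge1$ and its endpoint lies in $N^{t-1}$. Wasteful vectors form an upward closed set. By Dickson's lemma there is an $r$ such that wastefulness depends only on the coordinatewise minimum $\min(m,r)$.

At time $t$, let each cell $z$ store the set of vectors $\min(m,r)$, for all $m$ of length $t$ whose endpoint $x$ is such that $z+x$ holds an input letter. This set is computed from the sets of the neighbors. It tells the origin whether $N^t\setminus N^{t-1}$ contains a letter. The origin records the answer of the given CA at time $0$ and whenever this happens. The last recording takes place at time $\RT_N$.
\end{proof}

\section{Anticipation}
\label{sec:anti}

In this section $N$ is any neighborhood containing $0$. For $U\subseteq\ZZ^d$, let $X|_U$ be the configuration equal to $X$ on $U$ and blank elsewhere. We show that every cell can compute its own near future under the assumption that all the cells it has not yet seen are blank.

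\begin{theorem}
\label{theo:anti}
For every CA $\ACA$ on $N$ and every $c\in\NN$, there is a CA on $N$ whose state at the site $(z,t)$, on input $X$, determines $\ACA^{t+c}(X|_{z+N^t})(z)$.
\end{theorem}

The difficulty is that neighboring cells have seen different parts of the input, so they work under different assumptions.

\subsection{Repeated Moves}

The next lemma will tell a cell which neighbor to rely on.

\begin{lemma}
\label{lem:repeat}
There is an integer $r>c$ such that, for all $v\in N$ and $\ell\in\NN$,
\[
(rv+N^\ell)\cap N^{\ell+r-c}\ \subseteq\ v+N^{\ell+r-c-1}.
\]
\end{lemma}
\begin{proof}
Fix $v$. For $j\ge c$, let $I_j$ be the set of vectors of $\NN^N$ whose length $\ell$ and endpoint $x$ satisfy $x+jv\in N^{\ell+j-c}$. Each $I_j$ is upward closed and $I_j\subseteq I_{j+1}$. By Dickson's lemma, $I_r=I_{r-1}$ for all large $r$. This equality says that, for $x\in N^\ell$, the relation $x+rv\in N^{\ell+r-c}$ implies $x+(r-1)v\in N^{\ell+r-c-1}$. Take $r$ large enough for every $v$.
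\end{proof}

\subsection{Construction}

\begin{proof}[Proof of Theorem~\ref{theo:anti}]
Let $J=r\cdot\operatorname{card}(N)$. The new automaton gathers its input during $J$ steps, which is enough for $t\le J$. For $t\ge J$, the site $(z,t)$ holds the table
\[
\Theta_{z,t}(w)=\ACA^{t+c-J}(X|_{z+N^t})(z+w),\qquad w\in N^J.
\]
Applying $J$ steps of $\ACA$ to this table gives the required state. It remains to show that the table can be updated.

Let $w\in N^{J+1}$. In an expression of $w$ as a sum of $J+1$ elements of $N$, some element $v$ occurs at least $r$ times. Fix such a $v$ for each $w$. The state of $z+w$ after $t+c-J$ steps depends only on the cells of
\[
z+w+N^{t+c-J}\ \subseteq\ z+rv+N^{t+c+1-r}.
\]
By Lemma~\ref{lem:repeat}, a cell of this set that lies in $z+N^{t+1}$ also lies in $z+v+N^t$. The converse holds because $v+N^t\subseteq N^{t+1}$. The two truncations of $X$ therefore agree on this set, and
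\[
\ACA^{t+c-J}(X|_{z+N^{t+1}})(z+w)=\Theta_{z+v,t}(w-v).
\]
The cell $z$ reads these values from its neighbors, for all $w\in N^{J+1}$. One step of $\ACA$ then gives $\Theta_{z,t+1}$.
\end{proof}

\subsection{Rules with Delays}

From now on all neighborhoods are complete. Anticipation lets us work in a more flexible model and ignore additive constants.

\begin{definition}[Rule with Delays]
A \emph{rule with delays} for $N$ has finitely many states and finitely many \emph{offsets} $(v,\tau)\in\ZZ^d\times\NN$, with $\tau\ge1$ and $\|v\|\le\tau$. Sites at negative times are blank. The state of $(z,0)$ is a function of the input in a bounded ball around $z$. For $t\ge1$, the state of $(z,t)$ is a function of the states of the sites $(z+v,t-\tau)$. Both functions map all-blank arguments to the blank.
\end{definition}

The origin can be marked at time $0$, since it is the only letter $z$ such that all the cells $z-\uu_i$ are blank. The next proof uses overlapping windows, in the spirit of \cite{delacourt}.

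\begin{lemma}
\label{lem:delays}
Let $T\ge\RT_N$. If a rule with delays for $N$ recognizes $L$ in time $T+O(1)$, then a CA on $N$ recognizes $L$ in time $T$.
\end{lemma}
\begin{proof}
Let $\tau_0$ be the largest delay. We first build a CA in which, at time $t+c_0$, the cell $z$ stores the states of the sites $(z+x,t-j)$ of the rule, for $0\le j<\tau_0$ and $\|x\|\le d+j$. For $t=0$, this is done by gathering during a constant number $c_0$ of steps.

By Lemma~\ref{lem:step}, each site $(z+x,t+1-j)$ with $1\le j\le\tau_0$ and $\|x\|\le d+j$ is stored at time $t+c_0$ by a neighbor of $z$. These sites include all the arguments needed to compute $(z+x,t+1)$ for $\|x\|\le d$. So the stored information can be updated.

This CA recognizes $L$ in time $T+c$ for some constant $c$. Apply Theorem~\ref{theo:anti} to it, and note that $X|_{N^t}=X$ for $t\ge\RT_N$.
\end{proof}

\section{Compression at Full Speed}
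\label{sec:comp}

To compress the input by a factor $\nu$, the letters around $\nu y$ must be brought to the cell $y$. This takes at least $(\nu-1)\|y\|-O(1)$ steps. We achieve this bound for all cells simultaneously.

\begin{theorem}
\label{theo:comp}
For every large enough integer $\nu$ and every $R$, there is a rule with delays in which each cell $y$ obtains the input on $\nu y+[-R,R]^d$ by time $(\nu-1)\|y\|+O(1)$.
\end{theorem}

A letter does not know where it is. As in \cite{gp16}, copies of it will be sent in finitely many directions. One copy comes close enough to the origin to meet signals that tell it where to turn. No time is lost because all the directions followed by this copy belong to a single facet.

\subsection{Narrow Cones}

\begin{lemma}
\label{lem:cones}
For every integer $\Lambda\ge1$, the space $\RR^d$ is covered by finitely many cones of the form
\[
\Bigl\{\textstyle\sum_ia_iq_i\ :\ a_i\ge0,\ a_1\ge\Lambda(a_2+\dots+a_d)\Bigr\},
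\]
where $q_1,\dots,q_d$ are linearly independent rational points of one facet.
\end{lemma}
\begin{proof}
Write $x\ne0$ as $\sum b_iv_i$, where $b_i\ge0$ and $v_1,\dots,v_d$ are linearly independent vertices of a facet. Rescale $x$ so that $\sum b_i=(\Lambda+1)d$. Put
\[
b=\sum\lfloor b_i\rfloor\ge\Lambda d,\qquad q_1=\frac1b\sum\lfloor b_i\rfloor v_i.
\]
Only finitely many points $q_1$ arise in this way.

Let $a_1\ge b$ be the largest number such that $x-a_1q_1$ has nonnegative coordinates in the basis $(v_i)$. One of these coordinates vanishes, at an index $j$ with $\lfloor b_j\rfloor>0$. The others sum to $(\Lambda+1)d-a_1\le d$. Take for $q_2,\dots,q_d$ the $v_i$ with $i\ne j$.
\end{proof}

\subsection{Routing}

\begin{proof}[Proof of Theorem~\ref{theo:comp}]
Choose an integer $\kappa$ such that $\|-x\|\le\kappa\|x\|$ for all $x$. Let $\Lambda=2\kappa$ and $\nu\ge2\kappa+2$. Each cone of Lemma~\ref{lem:cones} is handled on its own layers.

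Fix a cone and an integer $k\ge1$ such that the vectors $g_i=kq_i$ are integral. Let
\[
S=\{a\in\NN^d : a_1\ge\Lambda(a_2+\dots+a_d)\}.
\]
This monoid is generated by $\uu_1$ and the vectors $\Lambda\uu_1+\uu_i$ for $i\ge2$. For $a\in S$ and $0\le j\le d$, define the site
\[
\sigma_j(a)=\Bigl(\sum_{i\le j}a_ig_i+\nu\sum_{i>j}a_ig_i,\ \ k(\nu-1)\sum_{i\le j}a_i\Bigr).
\]
With $y=\sum a_ig_i$, we have $\sigma_0(a)=(\nu y,0)$ and $\sigma_d(a)=(y,(\nu-1)\|y\|)$.

\emph{Marking the turns.} If $j\ge1$ and $\sigma_j(a)=(z,t)$, then
\[
\|-z\|\le\kappa ka_1(1+\nu/\Lambda)\le k(\nu-1)a_1\le t.
\]
So $(-z,t)$ is a valid offset when $a$ is a generator of $S$. Since $\sigma_j$ is additive, a rule with delays can mark exactly the sites of $\sigma_j(S)$. It marks $(0,0)$, and it marks every site obtained by adding the image of a generator to a marked site.

\emph{Moving the letters.} We use $d$ more layers. At time $0$, each cell writes on layer $1$ the input within distance $R'$ of itself. Layer $j$ moves by $-g_j$ every $k$ steps. The only exception is that, for $j\ge2$, a site of $\sigma_{j-1}(S)$ copies its layer $j-1$ onto its layer $j$.

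We have $\sigma_j(a)-\sigma_{j-1}(a)=(\nu-1)a_j\,(-g_j,k)$. So layer $j$ carries its content from $\sigma_{j-1}(a)$ to $\sigma_j(a)$, provided it is not overwritten on the way. Every site $(\sum b_ig_i,\,t)$ of $\sigma_{j-1}(S)$ satisfies
\[
t=k(\nu-1)(b_1+\dots+b_{j-1}).
\]
Along the trajectory, $t$ increases while the right-hand side stays constant, so no overwriting occurs. Hence the marked site $\sigma_d(a)$ receives the input within distance $R'$ of $\nu y$.

Every cell lies within a bounded distance $\rho$ of such a point $y$, for one of the cones: round down its coefficients on the generators. Take $R'=R+\nu\rho$, and let each such $y$ pass the relevant letters to the cells within distance $\rho$. This takes a constant number of steps.
\end{proof}

\section{The Power of Shape}
\label{sec:shape}

Let $N\subset\ZZ^d$ and $N'\subset\ZZ^{d'}$ be complete neighborhoods, with hulls $K$, $K'$ and gauges $\|\cdot\|$, $\|\cdot\|'$. Let $e\le\min(d,d')$, and let $\Omega$ be the nonnegative orthant of $\RR^e$. A gauge is \emph{strictly increasing} on $\Omega$ if there is an $\eta>0$ such that $\|p+x\|\ge\|p\|+\eta|x|$ for all $p,x\in\Omega$.

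\begin{theorem}[Transfer]
\label{theo:transfer}
Assume the following two conditions.
\begin{enumerate}
\item[(F)] There is an injective rational linear map $M:\RR^d\to\RR^{d'}$, equal to the identity on $\RR^e$, such that $x\mapsto\|Mx\|'$ is linear on the cone over each face of $K$ whose relative interior meets $\Omega$.
\item[(G)] On $\Omega$, the two gauges are either proportional or both strictly increasing.
\end{enumerate}
If a language of $e$-dimensional pictures is recognized on $N$ in time $\RT_N+f$, with $f\ge0$, then for every $\varepsilon>0$ it is recognized on $N'$ in time $\RT_{N'}+\lfloor\varepsilon f\rfloor$. In particular, $\Real_e(N)\subseteq\Real_e(N')$.
\end{theorem}

The proof compresses the input and simulates the given automaton $\ACA$ asynchronously. Condition (F) ensures that information with no time to spare still travels at full speed. All other information may be slowed down by a constant factor, and the compression pays for this.

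Fix an integer $\mu\ge1$ such that $\mu M$ is integral and $\mu\|Mv\|'$ is an integer for all $v\in N$. Let $\lambda=\mu\nu$, where $\nu$ is a large integer. In this section $C$ denotes constants that depend only on $N$, $N'$ and $M$, and in particular not on $\lambda$. The terms $O(1)$ may depend on $\lambda$, but not on the input or on the cell under consideration.

\subsection{Asynchronous Simulation}

The \emph{block} of $z\in\ZZ^d$ is the set of cells $\lambda z+x$ with $\|x\|\le d\lambda$. Its state at \emph{stage} $s$ is its content after $\lambda s$ steps of $\ACA$. By Lemma~\ref{lem:step} applied to $x/\lambda$, every cell $\lambda z+x$ with $\|x\|\le(d+1)\lambda$ belongs to the block of $z+v$ for some $v\in N$. So stage $s+1$ of $z$ is determined by stage $s$ of the points $z+v$.

We build a rule with delays for $N'$ in which the cell $\mu Mz$ is in charge of the block of $z$. We refer to this cell simply as $z$. Put
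\[
\tau(0)=1,\qquad \tau(v)=\mu\|Mv\|'\quad\text{for }v\in N\setminus\{0\}.
\]
The pairs $(\mu Mv,\tau(v))$ are valid offsets.

Each cell keeps a local clock, as is usual in asynchronous simulations \cite{nakamura}. It is at stage $-1$ until it learns the initial content of its block. It moves from stage $s\ge0$ to stage $s+1$ as soon as it sees, with delay $\tau(v)$, that each $z+v$ has reached stage $s$.

Finitely many states suffice. At any time, the stage of $z$ exceeds that of $z+v$ by at most $1$. Choose $c$ such that $-N\subseteq N^c$. Then the stage of $z+v$ exceeds that of $z$ by at most $c$. A cell at stage $s\ge0$ therefore only reads stages between $s-1$ and $s+c$. It is enough for each initialized cell to store its stage modulo $c+2$ and its last $c+1$ block states.

Let $\theta(z,s)$ be the time at which $z$ reaches stage $s$. Then $\theta(z,s+1)=\max_{v\in N}\bigl(\theta(z+v,s)+\tau(v)\bigr)$, and so
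\begin{equation}
\label{eq:paths}
\theta(0,s)=\max_{v_1,\dots,v_s\in N}\Bigl(\theta(v_1+\dots+v_s,0)+\sum_i\tau(v_i)\Bigr).
\end{equation}

\begin{lemma}
\label{lem:path}
There is an $\alpha>0$, independent of $\lambda$, such that for all $v_1,\dots,v_s\in N$ with sum $z$ and all $q\in\Omega$,
\[
\sum_i\tau(v_i)\le\mu\|q\|'+\alpha(s-\|q\|)+C|z-q|.
\]
\end{lemma}
\begin{proof}
Let $F$ be the face of $K$ whose relative interior contains $q/\|q\|$, or $\uu_1/\|\uu_1\|$ if $q=0$. Let $\varphi$ be a linear form equal to $1$ on $F$ and smaller on the rest of $K$. By (F), some linear form $\psi$ agrees with $\|M\cdot\|'$ on the cone over $F$. For $\alpha$ large enough,
\[
\tau(v)\le\mu\psi(v)+\alpha(1-\varphi(v))\qquad\text{for all }v\in N.
\]
Indeed, equality holds for $v\in F$, and $\varphi(v)<1$ for the other $v$. Since there are finitely many faces, one $\alpha$ serves for all of them.

Summing gives $\sum\tau(v_i)\le\mu\psi(z)+\alpha(s-\varphi(z))$. The result follows from $\psi(q)=\|q\|'$ and $\varphi(q)=\|q\|$.
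\end{proof}

\subsection{Initialization}

Blank blocks must be initialized too, and the distant ones cannot wait for the compression.

Fix an integer $D$ such that $dK\subseteq[-D,D]^d$, and let
\[
\pi(z)=(\max(z_1,0),\dots,\max(z_e,0))\in\NN^e.
\]
Call $z$ \emph{near} if $|z-\pi(z)|\le D$, and \emph{far} otherwise. The block of a far point misses $\Omega$, so it is initially blank.

Call $q\in\NN^e$ \emph{void} if the input is blank at the cell of $\NN^e$ with coordinates $\lambda\max(q_i-D,0)$. Since the picture is a box, every $q'\ge q$ is then void. Moreover, the block of any $z$ such that $\pi(z)$ is void is initially blank.

Three processes run in parallel, and each cell uses the first one that gives it its block.
\begin{itemize}
\item A signal spreads from the origin by unit moves that increase the absolute value of one coordinate of $z$. It carries the coordinates of $z$, truncated to $[-D-1,D+1]$. By time $C|z|$, the point $z$ knows whether it is far, in which case it starts with a blank block. If it is near, it knows $z-\pi(z)$.
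\item By Theorem~\ref{theo:comp} for $N'$, each $q\in\NN^e$, which sits in the cell $\mu q$, learns the input within distance $2D\lambda$ of $\lambda q$ by time $(\lambda-\mu)\|q\|'+O(1)$. Each near $z$ with $\pi(z)=q$ then copies its block in constant time.
\item A point $q$ that finds itself void sends a signal to all $q'\ge q$ in $\NN^e$, which takes $C|q'-q|$ steps. Each near $z$ with $\pi(z)=q'$ then starts with a blank block.
\end{itemize}

Suppose that $z$ is near, and that either $q=\pi(z)$, or $q\le\pi(z)$ and $q$ is void. Then, for large $\lambda$,
\begin{equation}
\label{eq:init}
\theta(z,0)\le(\lambda-\mu)\|q\|'+C|z-q|+O(1).
\end{equation}
Waiting for the first signal causes no further delay, since $C|q|\le(\lambda-\mu)\|q\|'$ when $\lambda$ is large.

\subsection{Timing}

Condition (G) is used to choose the point $q$.

\begin{lemma}
\label{lem:slack}
Let $b\in\Omega$ have positive coordinates, and let $T$ and $T'$ be the maxima of the two gauges on the real box $\{x:0\le x\le b\}$. For each $p\in\Omega$ there is a point $\bar p$ with $0\le\bar p\le p$ such that:
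\begin{itemize}
\item $\bar p=p$, or $\bar p_i\ge b_i$ for some $i$;
\item $\|\bar p\|\le T$ and $\|\bar p\|'\le T'$;
\item $|p-\bar p|+(T-\|\bar p\|)\le C(T'-\|\bar p\|')+C\max(\|p\|-T,0)$.
\end{itemize}
\end{lemma}
\begin{proof}
Suppose first that the gauges are proportional. If $\|p\|\le T$, take $\bar p=p$. Otherwise take $\bar p=Tp/\|p\|$, so that $|p-\bar p|\le C(\|p\|-T)$. If we had $\bar p_i<b_i$ for all $i$, a slightly larger multiple of $\bar p$ would lie in the box and have gauge greater than $T$.

Suppose now that both gauges are strictly increasing, so that $T=\|b\|$ and $T'=\|b\|'$. Take the coordinatewise minimum $\bar p=\min(p,b)$. The third property follows from
\[
T-\|\bar p\|\le C|b-\bar p|\le C(T'-\|\bar p\|')
\]
and
\[
\eta|p-\bar p|\le\|p\|-\|\bar p\|=(\|p\|-T)+(T-\|\bar p\|).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:transfer}]
Consider a picture of size $(n_1,\dots,n_e)$. Put $b_i=n_i+(D+1)\lambda$, and define $T$ and $T'$ as in Lemma~\ref{lem:slack}. By Lemma~\ref{lem:step}, $T=\RT_N+O(1)$ and $T'=\RT_{N'}+O(1)$. Let $s=\lceil(\RT_N+f)/\lambda\rceil$, so that $\lambda s=T+f+O(1)$. We bound each term of \eqref{eq:paths}. Write $z=v_1+\dots+v_s$, and note that $\|z\|\le s$.

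If $z$ is far, the term is at most
\[
Cs+O(1)\le\frac C\lambda(T+f)+O(1).
\]
Since $T\le CT'$, this is at most $T'+\varepsilon f+O(1)$ for large $\lambda$.

If $z$ is near, apply Lemma~\ref{lem:slack} to $p=\lambda\pi(z)$, which satisfies $\|p\|\le T+f+O(1)$. Let $q=\lfloor\bar p/\lambda\rfloor\le\pi(z)$. Either $q=\pi(z)$, or $\lambda(q_i-D)\ge n_i$ for some $i$, in which case $q$ is void. By \eqref{eq:init} and Lemmas~\ref{lem:path} and~\ref{lem:slack}, the term is at most
\begin{align*}
&\lambda\|q\|'+\alpha(s-\|q\|)+C|z-q|+O(1)\\
&\qquad\le\|\bar p\|'+\frac C\lambda\bigl(f+(T-\|\bar p\|)+|p-\bar p|\bigr)+O(1)\\
&\qquad\le\|\bar p\|'+\frac C\lambda(T'-\|\bar p\|')+\frac C\lambda f+O(1).
\end{align*}
For large $\lambda$ this is again at most $T'+\varepsilon f+O(1)$.

All the requirements on $\lambda$ are independent of the input. The origin thus reaches stage $s$ by time $\RT_{N'}+\lfloor\varepsilon f\rfloor+O(1)$. Let it display the answer given by the origin of $\ACA$ in its current block state. From stage $s$ on, this answer is correct. Lemma~\ref{lem:delays} removes the delays and the additive constant.
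\end{proof}

\section{Consequences}
\label{sec:cons}

\subsection{Acceleration}

\begin{corollary}
\label{cor:acc}
Let $N\subset\ZZ^d$ be complete, let $e\le d$ and let $\varepsilon>0$. Every language of $e$-dimensional pictures recognized on $N$ in time $\RT_N+f$, with $f\ge0$, is recognized on $N$ in time $\RT_N+\lfloor\varepsilon f\rfloor$. Moreover, $\Real_e(N)$ depends only on the convex hull of $N$, up to a positive scaling factor.
\end{corollary}
\begin{proof}
If $K'$ is a positive multiple of $K$, then (F) and (G) hold with $M$ the identity.
\end{proof}

\subsection{Words}

A complete neighborhood in $\ZZ^d$ has \emph{type} $(d,j)$ if $\uu_1/\|\uu_1\|$ lies in the relative interior of a face of dimension $j$. Thus $0\le j<d$. The von Neumann neighborhood has type $(d,0)$ and the Moore neighborhood has type $(d,d-1)$.

\begin{theorem}
\label{theo:words}
The class $\Real_1(N)$ depends only on the type $(d,j)$ of $N$. Denote it by $W(d,j)$, and let $W(d,d)$ be the class of word languages recognized in linear time in dimension $d$. Then
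\[
W(d,j)\subseteq W(d',j')\qquad\text{whenever } d\le d' \text{ and } j\le j'.
\]
\end{theorem}
\begin{proof}
Let $N$ and $N'$ have types $(d,j)$ and $(d',j')$, with $d\le d'$ and $j\le j'$, and let $F$ and $F'$ be the corresponding faces. Choose a rational basis $\uu_1,w_1,\dots,w_{d-1}$ of $\RR^d$ in which $w_1,\dots,w_j$ span the directions of $F$. Choose $\uu_1,w'_1,\dots,w'_{d'-1}$ in the same way for $F'$.

Put $M\uu_1=\uu_1$ and $Mw_i=\beta w'_i$ for a small rational $\beta>0$. Since $\uu_1$ is in the relative interior of the cone over $F'$, the map $M$ sends $F$ into that cone. This gives (F). Condition (G) holds because $\Omega$ is a half-line. Hence $\Real_1(N)\subseteq\Real_1(N')$.

Linear time does not depend on the complete neighborhood, since each one is contained in a power of any other. It contains real time and increases with the dimension. So it only remains to prove that $W(d,d)\subseteq W(d+1,d)$.

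Let $\ACA$ recognize $L$ on $N\subset\ZZ^d$ in time $kn$, and let $u$ be the first unit vector of $\ZZ^d$. Choose $\rho\ge2$ such that $N^{2k}-2u\subseteq[-\rho,\rho]^d$. We work on $\ZZ\times\ZZ^d$ with the neighborhood $\{-1,0,1\}\times\{-\rho,\dots,\rho\}^d$, which has type $(d+1,d)$. On a word of length $n$, with $h=\lceil n/2\rceil$, a rule with delays proceeds as follows.
\begin{itemize}
\item The input moves left at speed $1$, and a signal leaves the origin to the right at speed $1$. At time $t$, the signal reads the letters of indices $2t$ and $2t+1$. They are written in the cells $(t,0)$ and $(t,u)$ of a second layer, which moves by $(1,-2u)$ at each step. So at time $t$, the letter of index $i\le2t+1$ is in the cell $(t,(i-2t)u)$.
\item The blank cells $(n,0)$ and $(n+1,0)$ emit an end signal. At time $t$ it covers the cells $(x,y)$ with $x+t\in\{n,n+1\}$ and $|y|\le\rho t$. It meets the letters of the second layer only at time $h$, and it meets all of them at once. They are then copied to a third layer, with the first one marked.
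\item At each step, the third layer performs $2k$ steps of $\ACA$ in its last $d$ coordinates and moves by $(-1,2u)$.
\end{itemize}
The marked cell reaches the origin at time $2h\le n+1$, after $2kh\ge kn$ steps of $\ACA$. The origin keeps its answer, and Lemma~\ref{lem:delays} applies.
\end{proof}

In dimensions $1$ and $2$, the classes form a single chain:
\[
\CA(n)=W(1,0)\ \subseteq\ W(2,0)\ \subseteq\ W(2,1)=\CA_2(n)\ \subseteq\ W(2,2)=\CA_2(2n),
\]
except for $\CA(2n)=W(1,1)$, which also lies between $\CA(n)$ and $\CA_2(n)$. This links the questions discussed in \cite{gp15}.

\begin{corollary}
\label{cor:question}
$\CA(n)=\CA_2(n)$ if and only if $\CA(n)=\CA(2n)=\CA_2(2n)$.
\end{corollary}
\begin{proof}
The condition is clearly sufficient. Assume $\CA(n)=\CA_2(n)$. By Theorem~\ref{theo:words}, $\CA(2n)=\CA(n)$.

Let a planar Moore automaton recognize $L$ in time $kn$. Let it treat a new letter $\$$ as a blank, and let $L'$ be the set of words that it accepts at exactly real time. Then $L'\in\CA_2(n)=\CA(n)$, and a word $w$ of length $n$ is in $L$ if and only if $w\$^{kn}\in L'$. In linear time, a one-dimensional CA can write this padding, synchronize its cells with a firing squad, and run the recognizer of $L'$. So $L\in\CA(2n)$.
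\end{proof}

\subsection{Pictures}

Call a complete neighborhood \emph{oblique} if its hull is invariant under a change of sign of any coordinate and has no facet parallel to a coordinate axis. The von Neumann neighborhood is an example. For these neighborhoods, Theorem~\ref{theo:transfer} accounts for every inclusion.

\begin{theorem}
\label{theo:pictures}
Let $N,N'\subset\ZZ^d$ be oblique. Then $\Real_d(N)\subseteq\Real_d(N')$ if and only if the fan of $N$ refines the fan of $N'$, that is, each cone of the first is contained in a cone of the second.
\end{theorem}

The non-inclusions rest on the counting argument of Terrier \cite{terrier}, which Grandjean \cite{g17} adapted to other planar neighborhoods. We give a version for all dimensions.

\begin{definition}[Dictionary]
Let $a\in\NN^d$ have positive coordinates and let $2\le r\le d$. A language $L$ of $d$-dimensional pictures \emph{contains a dictionary of order $r$ in direction $a$} if the following holds for all large $n$, with $m=\lfloor(r-\frac12)\log_2n\rfloor$. There are pictures $X(U,u)$ with last cell $na$, indexed by $U\subseteq\{0,1\}^m$ and $u\in\{0,1\}^m$, such that:
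\begin{itemize}
\item the \emph{query cells} $(n-m-1)a,\dots,(n-1)a,na$ depend only on $u$;
\item the other cells depend only on $U$;
\item $X(U,u)\in L$ if and only if $u\in U$.
\end{itemize}
\end{definition}

\begin{lemma}
\label{lem:lower}
Let $N'\subset\ZZ^d$ be complete, with a gauge that is nondecreasing on the nonnegative orthant. Suppose that $a$ lies in the cone over a face of dimension at most $r-2$. Then no language of $\Real_d(N')$ contains a dictionary of order $r$ in direction $a$.
\end{lemma}
\begin{proof}
On the pictures $X(U,u)$, real time is $T=n\|a\|'+O(1)$. Let $Z$ be the set of sites $(z,t)$ such that $z\in N'^{\,T-t}$ and $z+N'^{\,t}$ contains a query cell $p$.

Let $\varphi$ be the linear form equal to $1$ on a facet that contains $a/\|a\|'$. For $(z,t)\in Z$,
\[
T-t\ \ge\ \varphi(z)\ \ge\ \varphi(p)-t\ \ge\ T-t-O(\log n).
\]
At least $d-r+2$ of these forms are linearly independent, and $|z|=O(n)$. Summing over $t$, we find that $Z$ has $O(n^{r-1}\log^dn)$ sites.

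Consider the sites outside $Z$ that are read by a site of $Z$. Their states depend only on $U$. Together with $u$, they determine the state of $(0,T)$. So distinct sets $U$ must give distinct states to these sites. This forces $2^m=O(n^{r-1}\log^dn)$, which is false for large $n$.
\end{proof}

\begin{lemma}
\label{lem:upper}
Let $N\subset\ZZ^d$ be complete, with $d\ge2$. Let $a\in\NN^d$ have positive coordinates and lie in the interior of the cone over a facet. Then some language of $\Real_d(N)$ contains a dictionary of order $d$ in the direction of a multiple of $a$.
\end{lemma}
\begin{proof}
Let $w_1,\dots,w_{d-1}$ be integer vectors that span the directions of the facet. Replace $a$ by a multiple so that $k=\|a\|$ is an integer and the set $G=\{a,a\pm w_1,\dots,a\pm w_{d-1}\}$ lies in the cone. Then every element of $G^j$ has gauge $kj$.

The alphabet consists of $\mathtt{[}$, $\mathtt0$, $\mathtt1$, $\mathtt{]}$, a primed copy of each, and a filler. Each cell remembers its letter. We define three layers with delays.
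\begin{itemize}
\item $P(z,0)$ contains the letter of $z$ if it is primed, and is empty otherwise. Afterwards, $P(z,t)=\bigcup_{g\in G}P(z+g,t-k)$.
\item The site $(z,t)$ \emph{matches} if $P(z,t)$ contains the primed copy of the letter of $z$, and either this letter is $\mathtt{[}$ or the site $(z+a,t-2k)$ matches.
\item The site $(z,t)$ \emph{succeeds} if it matches and its letter is $\mathtt{]}$, or if $(z+g,t-k)$ succeeds for some $g\in G$.
\end{itemize}
The origin accepts from its first success on. Let $L$ be the set of pictures on which this happens. A success at $(0,t)$ requires a letter $\mathtt{]}'$ in $G^{t/k}$, which has gauge $t$, so $t\le\RT_N$. By Lemma~\ref{lem:delays}, $L\in\Real_d(N)$.

To define $X(U,u)$, write the primed copy of $\mathtt{[}u\mathtt{]}$ in the query cells. Consider the cells
\[
\ell a+\sum_ih_iw_i,\qquad \frac n4\le\ell\le\frac n2,\quad \sum_i|h_i|\le\beta n,
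\]
with $\ell$ and the $h_i$ integers. They lie in the picture if $\beta\le1/4$ is small enough. Cut them into slots of $m+2$ consecutive cells in direction $-a$. The number of slots is of order $n^d/\log n$, which exceeds $2^m$. Write each word of $U$ between brackets in a slot of its own, and put the filler everywhere else.

At time $kj$, a slot cell with parameter $\ell$ holds in $P$ the letter of the query cell $(\ell+j)a$, if there is one. If the cell is an opening bracket, it therefore matches exactly for $j=n-m-1-\ell$. After $2ki$ more steps, the $i$-th next cell of its slot sees the query cell $(n-m-1+i)a$. So the closing bracket matches if and only if the slot holds $u$. Its success reaches the origin, because each slot cell with parameter $\ell$ lies in $G^\ell$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:pictures}]
The gauge of an oblique neighborhood is a maximum of finitely many functions $\sum_ic_i|x_i|$ with all $c_i>0$. So it is strictly increasing on $\Omega$. If the fan of $N$ refines that of $N'$, Theorem~\ref{theo:transfer} applies with $M$ the identity.

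Otherwise, some open cone $\Gamma$ over a facet $F$ of $K$ is not contained in the cone over any facet of $K'$. Since $\Gamma$ is connected, it meets the cone over a face of $K'$ of dimension at most $d-2$. That cone is rational, so the intersection contains an integer point $a$.

No coordinate of $a$ is zero. Otherwise the change of sign of that coordinate would fix $a$, hence preserve $F$, and $F$ would be parallel to the corresponding axis. By symmetry we may assume that $a$ has positive coordinates. Lemmas~\ref{lem:lower} and~\ref{lem:upper} now give a language in $\Real_d(N)\setminus\Real_d(N')$.
\end{proof}

\begin{corollary}
For an oblique neighborhood $N\subset\ZZ^2$, let $V(N)$ be the set of slopes $y/x$ of the vertices $(x,y)$ of its hull with $x,y>0$. Then
\[
\Real_2(N)\subseteq\Real_2(N')\iff V(N')\subseteq V(N),
\]
and every finite set of positive rationals is of the form $V(N)$.
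\end{corollary}
\begin{proof}
An oblique polygon has vertices on both axes, so $V(N)$ determines its fan.

Given a finite set of slopes, take the points of the unit circle with these slopes, their mirror images, and the four points on the axes. Move them slightly and symmetrically along their rays to rational points. They remain the vertices of a convex polygon with no horizontal or vertical edge. Let $N$ be the set of integer points of a large multiple of this polygon that has integer vertices.
\end{proof}

\subsection{One More Dimension}

\begin{theorem}
\label{theo:dimension}
For every $e\ge2$,
\[
\Real_e\bigl(\{-1,0,1\}^e\bigr)\ \subsetneq\ \Real_e\bigl(\{-1,0,1\}^{e+1}\bigr).
\]
\end{theorem}
\begin{proof}
The inclusion is clear. The point $a=\uu_1+\dots+\uu_e$ is a vertex of $[-1,1]^e$. By Lemma~\ref{lem:lower}, it is enough to recognize in dimension $e+1$ a language that contains a dictionary of order $2$ in direction $a$.

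We use the three layers of Lemma~\ref{lem:upper} with $w=\uu_{e+1}$, $G=\{a,a+w,a-w\}$ and $k=1$. The slots consist of the cells $\ell a+hw$ with $n/4\le\ell\le n/3$ and $n/8\le h\le n/5$. Their number is of order $n^2/\log n$. These cells lie outside the picture, so the letter intended for $\ell a+hw$ is written in the cell $\ell a+h\uu_1$ of the picture. Since $e\ge2$, distinct pairs $(\ell,h)$ give distinct cells.

Two more layers bring the letters into place. A signal from the origin marks the cells of $G^\ell$ at time $\ell$, for every $\ell$. The unprimed letters move by $w-\uu_1$ every three steps, and a marked cell adopts the first letter that reaches it.

The slot cell $\ell a+hw$ receives exactly one letter, the intended one, at time $3h$. This is after it has been marked, since $3h\ge3n/8>\ell$. For large $n$ it is also before the query arrives, since $3h\le3n/5<n-m-1-\ell$. The rest of the proof of Lemma~\ref{lem:upper} applies unchanged.
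\end{proof}

The counting argument breaks down for $e=1$, because the sites that lead from the last letter to the origin read linearly many states, enough to encode the whole word. We do not know whether any two of the classes $W(d,j)$ are distinct. By Theorem~\ref{theo:words}, comparing them is all that remains of the problem of comparing complete neighborhoods and dimensions in real time on words.

\begin{thebibliography}{99}

\bibitem{cole} S.N.~Cole. Real-time computation by $n$-dimensional iterative arrays of finite-state machines. \emph{IEEE Transactions on Computers}, C-18(4):349--365, 1969.

\bibitem{delacourt} M.~Delacourt and V.~Poupet. Real time language recognition on 2D cellular automata: dealing with non-convex neighborhoods. In \emph{MFCS}, pages 298--309, 2007.

\bibitem{delorme} M.~Delorme, E.~Formenti and J.~Mazoyer. Open problems on cellular automata. Research report, LIP, ENS Lyon, 2000.

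\bibitem{dickson} L.E.~Dickson. Finiteness of the odd perfect and primitive abundant numbers with $n$ distinct prime factors. \emph{American Journal of Mathematics}, 35(4):413--422, 1913.

\bibitem{g16} A.~Grandjean. Constant acceleration theorem for extended von Neumann neighbourhoods. In \emph{AUTOMATA}, 2016.

\bibitem{g17} A.~Grandjean. Differences between 2D neighborhoods according to real time computation. In \emph{DLT}, 2017.

\bibitem{gp15} A.~Grandjean and V.~Poupet. Comparing 1D and 2D real time on cellular automata. In \emph{STACS}, 2015. arXiv:1610.00331.

\bibitem{gp16} A.~Grandjean and V.~Poupet. A linear acceleration theorem for 2D cellular automata on all complete neighborhoods. In \emph{ICALP}, 2016.

\bibitem{mazoyer} J.~Mazoyer and N.~Reimen. A linear speed-up theorem for cellular automata. \emph{Theoretical Computer Science}, 101(1):59--98, 1992.

\bibitem{nakamura} K.~Nakamura. Asynchronous cellular automata and their computational ability. \emph{Systems, Computers, Controls}, 5(5):58--66, 1974.

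\bibitem{poupet} V.~Poupet. Cellular automata: real-time equivalence between one-dimensional neighborhoods. In \emph{STACS}, 2005.

\bibitem{smith} A.R.~Smith~III. Real-time language recognition by one-dimensional cellular automata. \emph{Journal of Computer and System Sciences}, 6(3):233--253, 1972.

\bibitem{terrier} V.~Terrier. Two-dimensional cellular automata recognizer. \emph{Theoretical Computer Science}, 218(2):325--346, 1999.

\end{thebibliography}

\end{document}
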